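# A direct proof that Pixton's class solves the noncommutative KdV hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buryak and Rossi proved that the integrals of ψ-classes against Pixton's class give a solution of the noncommutative KdV hierarchy. We give a short proof that uses no cohomological field theories, no Dubrovin–Zhang or double ramification hierarchies, and no Witten–Kontsevich theorem. We compute all the integrals in closed form. A telescoping sum then shows that this formula, with one extra marked point, gives the symbol of the heat operator of the Lax operator. All the Lax equations follow at once.

## 1. Introduction

### The theorem

Let $a\in\mathbb Z^n$ have sum zero. Pixton's class $P_g^j(a)\in H^{2j}(\overline{\mathcal M}_{g,n})$ is the degree $2j$ part of the constant term of the following expression, which is a polynomial in $r$ for large $r$:

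$$
\sum_{\Gamma,\,w}\frac{r^{-h^1(\Gamma)}}{|\operatorname{Aut}\Gamma|}\,\xi_{\Gamma*}\Bigg[\prod_{i=1}^n e^{a_i^2\psi_i}\prod_{\text{edges }\{h,h'\}}\frac{1-e^{-w(h)w(h')(\psi_h+\psi_{h'})}}{\psi_h+\psi_{h'}}\Bigg].\tag{1}
$$

Here $\Gamma$ runs over stable graphs of genus $g$ with $n$ legs, and $\xi_\Gamma\colon\overline{\mathcal M}_\Gamma\to\overline{\mathcal M}_{g,n}$ is the gluing map. The weighting $w$ maps half-edges to $\{0,\dots,r-1\}$. Modulo $r$, it equals $a_i$ on leg $i$ and sums to zero on each edge and at each vertex.

Put $q=\varepsilon^2$, $\hbar=\varepsilon\mu$, $\zeta(z)=e^{z/2}-e^{-z/2}$ and $S(z)=\zeta(z)/z$. In the stable range, define

$$
F_g^j(a;z)=\int_{\overline{\mathcal M}_{g,n}}\frac{2^{-j}P_g^j(a)}{\prod_i(1-z_i\psi_i)},\qquad F(a;z)=\sum_g\sum_{j=0}^g q^{g-j}\hbar^{2j}F_g^j(a;z).
$$

Write $[z^d]$ for the coefficient of $z_1^{d_1}\cdots z_n^{d_n}$. With $x=t_0^0$ and $t_d=t_d^0$, set

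$$
\mathcal F^{\mathrm P}=\sum_n\frac1{n!}\sum_{\substack{a,\,d\\ \sum a_i=0}}[z^d]F(a;z)\prod_{i=1}^n t^{a_i}_{d_i},
$$

$$
w^{\mathrm P}=\sum_{a\in\mathbb Z}\frac{\partial^2\mathcal F^{\mathrm P}}{\partial t^0_0\,\partial t_0^{-a}}\,e^{\mathrm iay},\qquad u^{\mathrm P}=\frac{S(\hbar\partial_x)}{S(\mathrm i\hbar\partial_x\partial_y)}\,w^{\mathrm P}.
$$

Coefficients of pseudodifferential operators in $\partial_x$ are multiplied by the Moyal product

$$
f*g=f\exp\Big(\tfrac{\mathrm i\hbar}{2}\big(\overleftarrow{\partial_x}\overrightarrow{\partial_y}-\overleftarrow{\partial_y}\overrightarrow{\partial_x}\big)\Big)g .
$$

**Theorem 1** (Buryak–Rossi [BR3]). *The operator $L=\partial_x^2+2q^{-1}u^{\mathrm P}$ satisfies the noncommutative KdV hierarchy*

$$
\frac{\partial L}{\partial t_d}=\frac{q^d}{(2d+1)!!}\big[(L^{d+1/2})_+,L\big],\qquad d\ge1 .
$$

### Earlier proofs

Theorem 1 was conjectured in [BR2]. There it was reduced to the equivalence of the double ramification (DR) and Dubrovin–Zhang (DZ) hierarchies of a partial cohomological field theory of infinite rank. The reduction uses the computation of the DR hierarchy in [BR1].

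The proof in [BR3] establishes this equivalence. It uses the polynomiality theorem of [BPS], results of [BS], a reconstruction theorem for hierarchies, and a computation of one flow. A second proof follows from the general DR/DZ equivalence, proved in [BLS1, BSS] and developed further in [BLS3]. These are the only proofs I know, and both pass through the two hierarchies.

For the classical case $\mu=0$, Buryak [Bu] derived a formula for the $n$-point function from DR integrals. Alexandrov, Hernández Iglesias and Shadrin [AHS] deduced Witten's conjecture by identifying this formula with one of Okounkov, which was already known to solve KdV.

### What is new

For variables $\alpha_i,z_i$ indexed by a finite set $I$, write

$$
s_i=\alpha_i/z_i,\qquad \alpha_I=\sum_{i\in I}\alpha_i,\qquad z_I=\sum_{i\in I}z_i .
$$

A *word* on $I$ is an ordering $(i_1,\dots,i_n)$ of $I$. Put $Q_\emptyset=0$, and otherwise sum over words:

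$$
Q_I=\frac1{\prod_{i\in I}z_i}\sum_{(i_1,\dots,i_n)}\frac{\exp\big(\frac12\sum_i\alpha_iz_i+\sum_{k<l}\alpha_{i_k}z_{i_l}\big)}{(s_{i_1}-s_{i_2})\cdots(s_{i_{n-1}}-s_{i_n})}.\tag{2}
$$

Define

$$
\Delta_I=\frac{z_I^3}{6}-\frac12\sum_{i\in I}z_i\,\partial_{\alpha_i}^2,\qquad R_I=e^{q\Delta_I}Q_I .
$$

**Theorem 2.** *For $I=\{1,\dots,n\}$ with $n\ge3$, and $a\in\mathbb Z^n$ with sum zero,*

$$
F(a;z)=\frac{R_I(\hbar a;z)}{z_I\,S(\hbar z_I)} .
$$

At $q=0$ this is the formula of [BSSZ], and at $\hbar=0$ it is the formula of [Bu]. To my knowledge the general formula is new. So is the direct passage from it to the Lax equations in Section 4, which replaces the theory of the two hierarchies.

### What is assumed

We use the string and dilaton equations for pure ψ-integrals, and two published results.

**(A)** [JPPZ, Theorem 1]. The class $2^{-g}P_g^g(a)$ is the double ramification cycle $\mathrm{DR}_g(a)$.

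**(B)** [BSSZ, Theorem 2]. For $I=\{1,\dots,n\}$ with $n\ge3$,

$$
\sum_{g\ge0}\int_{\overline{\mathcal M}_{g,n}}\frac{\mathrm{DR}_g(a)}{\prod_i(1-z_i\psi_i)}=\frac{B(a;z)}{\zeta(z_I)},
$$

where $B$ is the following power series (its apparent poles cancel):

$$
B(\alpha;z)=\frac1{\prod_i z_i}\sum_{\substack{(i_1,\dots,i_n)\\ i_1=1}}\ \prod_{k=2}^n\frac{\zeta\big(\sum_{l<k}(\alpha_{i_l}z_{i_k}-\alpha_{i_k}z_{i_l})\big)}{s_{i_{k-1}}-s_{i_k}} .
$$

Both results concern only the top degree $j=g$. Both are also used in [BR3], where (B) is needed with ψ-classes at two points. Everything else is proved below.

Several of the steps we reprove are due to others.

- Proposition 4 is the numerical form of a pushforward theorem of Bae, Molcho and Pixton [BMP, Theorem 7.1]. A related computation appears in [BLS2, §3].
- Lemma 6 is Zagier's spanning tree formula [Pi, Theorem 3].
- Lemma 3(b) is from [Bu], and Lemma 3(d) is [AHS, Proposition 3.1].

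The partial fraction identities we use are of a kind familiar from Parke–Taylor amplitudes. The link between heat kernels and KdV is classical; see [Il].

## 2. The function $Q$

**Lemma 3.** *Let $I$ be nonempty, with $0\notin I$.*

(a) *$Q_{\{i\}}=e^{\alpha_iz_i/2}/z_i$. For $|I|\ge2$, $Q_I$ is a power series in $\alpha,z$.*

(b) *$\displaystyle Q_{I\cup\{0\}}\big|_{\alpha_0=\beta,\ z_0=0}=\frac{e^{\beta z_I}-1}{\beta}\,Q_I$.*

(c) *$\sum_{i\in I}z_i\partial_{\alpha_i}Q_I=\frac12z_I^2\,Q_I$.*

(d) *$Q_I=e^{\alpha_Iz_I/2}B$ for $I=\{1,\dots,n\}$.*

*Properties (b) and (c) also hold for $R$.*

*Proof.* (a) For $n\ge2$, each exponential in (2) has coefficient

$$
\frac{z_{i_2}\cdots z_{i_{n-1}}}{\prod_k(\alpha_{i_k}z_{i_{k+1}}-\alpha_{i_{k+1}}z_{i_k})}.
$$

So the only possible poles are simple ones along $s_i=s_j$, from words in which $i$ and $j$ are adjacent. Swapping these two letters changes the exponent by $\pm(\alpha_iz_j-\alpha_jz_i)$, which vanishes there, and reverses the sign of the residue. The poles therefore cancel.

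(b) As $z_0\to0$ we have $z_0s_0=\beta$ and $s_0\to\infty$. Words with $0$ in the interior contribute zero. Words beginning with $0$ give $e^{\beta z_I}Q_I/\beta$, and words ending with $0$ give $-Q_I/\beta$.

(c) The substitution $\alpha_i\mapsto\alpha_i+cz_i$ fixes all denominators and adds $cz_I^2/2$ to every exponent.

(d) Put $C_\lambda(i_1,\dots,i_m)=1/\big((\lambda-s_{i_1})(s_{i_1}-s_{i_2})\cdots(s_{i_{m-1}}-s_{i_m})\big)$, with $C_\lambda(\emptyset)=1$. The sum of $C_\lambda$ over all shuffles of two disjoint words $\mathbf j,\mathbf k$ is $C_\lambda(\mathbf j)C_\lambda(\mathbf k)$. Indeed, sorting the shuffles by their first letter and using induction reduces this to

$$
\frac{\lambda-s_{k_1}}{s_{j_1}-s_{k_1}}+\frac{\lambda-s_{j_1}}{s_{k_1}-s_{j_1}}=1 .
$$

Now expand each $\zeta(X)=e^{X/2}-e^{-X/2}$ in $B$. Build a word from the letter $1$ by writing $i_k$ on the right when $e^{X/2}$ is chosen, and on the left otherwise. After multiplication by $e^{\alpha_Iz_I/2}$, the resulting exponential is the one attached to this word in (2).

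The word $(j_m,\dots,j_1,1,k_1,k_2,\dots)$ arises with sign $(-1)^m$ from each shuffle of $\mathbf j$ and $\mathbf k$. Its total coefficient is $(-1)^mC_{s_1}(\mathbf j)C_{s_1}(\mathbf k)/\prod z_i$, as in (2).

Finally, $\Delta_{I\cup\{0\}}$ restricts to $\Delta_I$ at $z_0=0$, and $\Delta_I$ commutes with $\sum z_i\partial_{\alpha_i}$ and with functions of $z$. So (b) and (c) pass to $R$. ∎

## 3. Proof of the closed formula

Let $\mathbf 1_i$ be the $i$-th unit vector. We work with polynomials on the hyperplane $a_1+\dots+a_n+b=0$, coefficientwise in all other variables. The notation $X=b^2Y+O(b^3)$ means that $b^2$ divides $X$ and that the quotient equals $Y$ at $b=0$.

**Proposition 4.** *The function $F_g^j(a;z)$ is polynomial in $a$. For $n\ge3$ and $g,j\ge0$, with $F_g^{-1}=0$,*

$$
F_g^j(a,b;z,0)-\sum_{i=1}^nz_iF_g^j(a+b\mathbf 1_i;z)=b^2(g+1-j)F_g^{j-1}(a;z)+O(b^3).
$$

We prove this from (1) in Section 5.

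*Proof of Theorem 2.* Multiply Proposition 4 by $q^{g-j}\hbar^{2j}$ and sum over $0\le j\le g$. Treating $q$ and $\hbar$ as independent variables, we get

$$
F(a,b;z,0)-\sum_iz_iF(a+b\mathbf 1_i;z)=\hbar^2b^2\,\partial_qF(a;z)+O(b^3).\tag{3}
$$

This determines the coefficient of $q^{k+1}$ for $n$ points from the coefficients of $q^k$ for $n$ and $n+1$ points. It therefore suffices to show that the proposed formula satisfies (3) and is correct at $q=0$.

By Lemma 3(b),(c) and Taylor's formula,

$$
\begin{aligned}
R_{I\cup\{0\}}\big|_{\alpha_0=\beta,\,z_0=0}&=\Big(z_I+\tfrac\beta2z_I^2+\tfrac{\beta^2}6z_I^3\Big)R_I+O(\beta^3),\\
\sum_iz_iR_I(\alpha+\beta\mathbf 1_i;z)&=\Big(z_I+\tfrac\beta2z_I^2+\tfrac{\beta^2}2\sum_iz_i\partial_{\alpha_i}^2\Big)R_I+O(\beta^3).
\end{aligned}
$$

Modulo $\beta^3$, the difference is $\beta^2\Delta_IR_I=\beta^2\partial_qR_I$. Setting $\alpha=\hbar a$ and $\beta=\hbar b$, and dividing by $z_IS(\hbar z_I)$, gives (3).

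Next, $F_g^g$ is homogeneous of degree $2g-3+n$ in $z$, and $B(a;\hbar z)=\hbar^{n-2}B(\hbar a;z)$. So (A) and (B) give

$$
F|_{q=0}=\hbar^{3-n}\,\frac{B(a;\hbar z)}{\zeta(\hbar z_I)}=\frac{B(\hbar a;z)}{z_IS(\hbar z_I)} .
$$

Since $\sum a_i=0$, Lemma 3(d) identifies the last numerator with $Q_I(\hbar a;z)$. ∎

## 4. Proof of Theorem 1

### Step 1. The solution in closed form

Substitute $t_0^0\mapsto t_0^0+x$, so that $x$ becomes an independent variable. By the definition of the Moyal product,

$$
f(x)e^{\mathrm iay}*g(x)e^{\mathrm iby}=f(x-\hbar b/2)\,g(x+\hbar a/2)\,e^{\mathrm i(a+b)y}.
$$

Let $\Lambda$ be an invertible symbol, independent of $x$, with $\Lambda g(x)=g(x+\hbar)\Lambda$. Then

$$
f(x)e^{\mathrm iay}\longmapsto f(x+\hbar a/2)\Lambda^a\tag{4}
$$

is an algebra isomorphism that commutes with $\partial_x$ and $\partial_{t_d}$. Let $U$ be the image of $u^{\mathrm P}$. It suffices to prove the Lax equations for $L=\partial_x^2+2U/q$.

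For a family of power series $f_I(\alpha;z)$ compatible with relabelling, put

$$
[\![f_I]\!]=\sum_{n\ge0}\frac1{n!}\sum_{a\in\mathbb Z^n,\ d}[z^d]\Big(e^{xz_I}f_I(\hbar a;z)\Big)\Lambda^{a_I}\prod_{i=1}^nt^{a_i}_{d_i},
$$

where $I=\{1,\dots,n\}$ and $a_I=\sum a_i$ in the $n$-th term. Each monomial in $t$ carries a single power of $\Lambda$, so such series can be multiplied. The definition gives three rules:

$$
\begin{gathered}
\partial_x[\![f_I]\!]=[\![z_If_I]\!],\qquad \sum_{d\ge0}\tau^d\partial_{t_d}[\![f_I]\!]=e^{\tau x}[\![f_{I\cup\{0\}}|_{\alpha_0=0,\,z_0=\tau}]\!],\\
[\![f_I]\!]\,e^{\tau x}[\![g_I]\!]=e^{\tau x}\Big[\!\!\Big[\sum_{J\sqcup M=I}e^{\alpha_J(\tau+z_M)}f_Jg_M\Big]\!\!\Big].
\end{gathered}\tag{5}
$$

We claim that

$$
U=x+[\![z_IR_I]\!].\tag{6}
$$

The series $w^{\mathrm P}$ has no constant term, because $j\le g<\dim\overline{\mathcal M}_{g,2}$. For $n\ge1$, its derivative in $t^{a_1}_{d_1},\dots,t^{a_n}_{d_n}$ at the origin is $e^{\mathrm ia_Iy}$ times the coefficient of $z^d$ in

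$$
F(a,-a_I,0;z,0,0)=\frac{S(\alpha_Iz_I)}{S(\hbar z_I)}\,e^{-\alpha_Iz_I/2}\,z_IR_I,\qquad\alpha=\hbar a.\tag{7}
$$

Here we used Theorem 2 and then Lemma 3(b) twice.

By Lemma 3(b), each further point with $\alpha_0=z_0=0$ multiplies (7) by $z_I$. So the shift by $x$ multiplies (7) by $e^{xz_I}$. It also produces the $t$-independent term $x$, because (7) equals $1$ for $n=1$ and $z_1=0$.

The operator defining $u^{\mathrm P}$ cancels the ratio of $S$-factors in (7), and the map (4) cancels $e^{-\alpha_Iz_I/2}$. Both fix the term $x$. This proves (6).

### Step 2. One extra point solves the heat equation

Give the extra point $0$ the variables $(\alpha_0,z_0)=(\tau\lambda,\tau)$, so that $s_0=\lambda$. For any $I$, possibly empty, put

$$
Z_I=\tau+z_I,\qquad K_I=\tau Q_{I\cup\{0\}},\qquad \Delta'_I=\frac{Z_I^3}6-\frac12\sum_{i\in I}z_i\partial_{\alpha_i}^2,
$$

$$
H_I=e^{q\Delta'_I}K_I,\qquad H=e^{\tau x}[\![H_I]\!].
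$$

By Lemma 3(a), $K_\emptyset=e^{\lambda\tau^2/2}$, and every other $K_I$ is $\tau$ times a power series in $\tau$, $\tau\lambda$ and the remaining variables. Hence

$$
H=\sum_{0\le l\le m}H_{m,l}\,\tau^m\lambda^l,\qquad H_{0,0}=1 .
$$

We have $\Delta_{I\cup\{0\}}=\Delta_I'-\frac1{2\tau}\partial_\lambda^2$, and the two summands commute. So (5) and (6) give

$$
\sum_{d\ge0}\tau^{d+1}\partial_{t_d}U=\partial_x\Big(e^{-\frac q{2\tau}\partial_\lambda^2}H\Big)\Big|_{\lambda=0}.
$$

With the convention $(-1)!!=1$, this says

$$
\partial_{t_d}U=\partial_x\sum_{j=0}^{d+1}(-q)^j(2j-1)!!\,H_{d+1+j,\,2j}.\tag{8}
$$

**Lemma 5.** $\ \partial_\tau H=\big(\lambda\partial_x+\frac q2\partial_x^2+U\big)H$.

*Proof.* Consider the term of $K_I$ given by a word $(i_1,\dots,i_m,0,\dots)$, and put $i_{m+1}=0$. Only its exponent depends on $\tau$. The operator $\partial_\tau-\lambda Z_I$ multiplies this term by

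$$
\sum_{k=1}^m z_{i_k}(s_{i_k}-\lambda)=\sum_{k=1}^m(z_{i_1}+\dots+z_{i_k})(s_{i_k}-s_{i_{k+1}}).
$$

The $k$-th summand on the right cancels one denominator. It cuts the word into a word on $J=\{i_1,\dots,i_k\}$ and a word on $M\cup\{0\}$, where $M=I\setminus J$. The part of the exponent joining the two words is $\alpha_JZ_M$. Therefore

$$
(\partial_\tau-\lambda Z_I)K_I=\sum_{J\sqcup M=I}e^{\alpha_JZ_M}\,z_JQ_J\,K_M.\tag{9}
$$

Now apply $e^{q\Delta_I'}$. On the left, use

$$
e^{q\Delta'_I}\partial_\tau=\big(\partial_\tau-\tfrac q2Z_I^2\big)e^{q\Delta'_I}.
$$

On the right, expanding $Z_I^3=(z_J+Z_M)^3$ gives

$$
e^{-\alpha_JZ_M}\,\Delta_I'\,e^{\alpha_JZ_M}=\Delta_J+\Delta'_M+Z_M\Big(\tfrac12z_J^2-\sum_{j\in J}z_j\partial_{\alpha_j}\Big).
$$

The three summands commute, and the last one annihilates $z_JQ_JK_M$ by Lemma 3(c). So (9) becomes

$$
\big(\partial_\tau-\lambda Z_I-\tfrac q2Z_I^2\big)H_I=\sum_{J\sqcup M=I}e^{\alpha_JZ_M}\,z_JR_J\,H_M .
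$$

Apply $e^{\tau x}[\![\,\cdot\,]\!]$ and use (5) and (6). The result is

$$
\big(\partial_\tau-x-\lambda\partial_x-\tfrac q2\partial_x^2\big)H=(U-x)H.\qquad∎
$$

### Step 3. Residues

Write operators with their coefficients on the left, and form symbols by replacing $\partial_x$ with $\xi$. Left multiplication by $qL/2$ acts on symbols as $\frac q2(\xi+\partial_x)^2+U$. By Lemma 5, the symbol of $\sum_k(q\tau L/2)^k/k!$ is therefore

$$
e^{q\tau\xi^2/2}\,H|_{\lambda=q\xi},
$$

since both series solve the same first-order equation in $\tau$ with initial value $1$. Comparing coefficients of $\tau^{N/2}$ gives, for every even $N\ge0$,

$$
L^{N/2}=\sum_{0\le l\le m}N(N-2)\cdots(N-2m+2)\;q^{l-m}H_{m,l}\,\partial_x^{N-2m+l}.\tag{10}
$$

Formula (10) also holds for odd $N>0$, because the coefficient of $\partial_x^{N-k}$ on each side is a polynomial in $N$.

- On the right, only terms with $m\le k$ contribute.
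- On the left, call the coefficient $c_k(N)$. The identity $L^{(N+1)/2}=L^{1/2}L^{N/2}$ writes $c_k(N+1)-c_k(N)$ as a linear differential expression in $c_0(N),\dots,c_{k-1}(N)$ with coefficients independent of $N$. Induction on $k$ applies.

Take $N=2d+1$. The residue, that is, the coefficient of $\partial_x^{-1}$, comes from the terms with $l=2j$ and $m=d+1+j$. For these terms the product in (10) equals $(2d+1)!!\,(-1)^j(2j-1)!!$. Comparing with (8), we obtain

$$
\partial_{t_d}U=\frac{q^{d+1}}{(2d+1)!!}\,\partial_x\operatorname{res}L^{d+1/2}.
$$

Finally, $[(L^{d+1/2})_+,L]=[L,(L^{d+1/2})_-]$. The left side is a differential operator. The right side is $2\partial_x\operatorname{res}L^{d+1/2}$ plus terms of negative order, which must therefore vanish. Since $\partial_{t_d}L=\frac2q\partial_{t_d}U$, Theorem 1 follows. ∎

## 5. Proof of Proposition 4

We apply the string and dilaton equations to (1), after two lemmas on sums over weightings.

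### Sums over weightings

Let $\Gamma$ be a connected graph with vertex set $V$ and a set $E$ of oriented edges. For $w\in\mathbb Z^E$, let $\partial w\in\mathbb Z^V$ be outflow minus inflow. Fix *charges* $A\in\mathbb Z^V$ with sum zero. For a spanning tree $T$, let $A_T$ be the unique flow supported on $T$ with $\partial A_T=A$.

Introduce variables $p=(p_e)_{e\in E}$ and put $c_{e,T}=p_e-p\cdot(\partial e)_T$. This is zero for $e\in T$. Otherwise it is the signed sum of the variables around the cycle that $e$ closes in $T$.

**Lemma 6.** *For a polynomial $f(w)$, the sum of $r^{-h^1(\Gamma)}f(w)$ over all $w\in\{0,\dots,r-1\}^E$ with $\partial w\equiv A \pmod r$ is a polynomial in $r$ for large $r$. Its constant term $\langle f\rangle_\Gamma$ is polynomial in $A$, and*

$$
\langle e^{p\cdot w}\rangle_\Gamma=\sum_TG_T,\qquad G_T=e^{p\cdot A_T}\prod_{e\notin T}\frac{p_e}{e^{c_{e,T}}-1}.
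$$

*Proof.* Let $G^r_\Gamma(A)$ be the sum for $f=e^{p\cdot w}$, viewed as a power series in $p$. We use induction on $h^1(\Gamma)$. For a tree and large $r$ there is a single $w$, with each $w_e$ equal to $(A_T)_e$ or $(A_T)_e+r$, and the claim is clear.

If the edge $e$ lies on a cycle, shifting $w_e$ by one gives

$$
e^{p_e}G^r_\Gamma(A-\partial e)-G^r_\Gamma(A)=\frac{e^{rp_e}-1}{r}\,G^r_{\Gamma\setminus e}(A).\tag{11}
$$

Chaining these relations around a cycle $C$ expresses $(e^{p\cdot C}-1)G_\Gamma^r(A)$ through the sums for smaller graphs. Exact division by a fixed nonzero series is a linear operation involving finitely many coefficients at a time. So $G^r_\Gamma(A)$ is coefficientwise polynomial in $r$, and its constant term is determined by (11) at $r=0$.

The tree sum satisfies the same relations. Indeed,

$$
e^{p_e}G_T(A-\partial e)-G_T(A)=(e^{c_{e,T}}-1)G_T(A).
$$

This is zero if $e\in T$, and otherwise it is $p_e$ times the term of $T$ for $\Gamma\setminus e$. The formula follows. Polynomiality in $A$ follows from it by clearing denominators. ∎

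Define two operations on brackets. The operation $N_A$ applies $\sum_vA_v\partial_{A_v}$ to the bracket. The operation $N_w$ applies $\frac12\sum_ew_e\partial_{w_e}$ inside it.

Now let the charges on $\Gamma$ sum to $-b$. Let $\Gamma_e$ be obtained by inserting a vertex of charge $b$ in the middle of $e$. Write $w_e$ and $w_e+\delta$ for the flows on the first and second halves of $e$.

**Lemma 7.** *For every polynomial $f(w)$ we have $\langle\delta^kf\rangle_{\Gamma_e}=O(b^k)$, and*

$$
\sum_e\big\langle\tfrac12\delta^2\,w_e\partial_{w_e}f\big\rangle_{\Gamma_e}=b^2(N_A-N_w)\langle f\rangle_\Gamma+O(b^3).
$$

*Proof.* It suffices to take $f=e^{p\cdot w}$. Apply Lemma 6 to $\Gamma_e$, with variables $p_e-\nu$ and $\nu$ on the two halves of $e$. Let $G_T$ refer to $\Gamma$, with $b$ added to the charge at the head of $e$.

A spanning tree $T$ of $\Gamma$ containing $e$ lifts to one tree of $\Gamma_e$, with term $e^{\nu b}G_T$. Any other $T$ lifts in two ways.

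- Adding the second half of $e$ gives $e^{\nu b}(1-\nu/p_e)G_T$.
- Adding the first half instead changes the flow by $-b$ times the cycle of $e$. This gives $e^{\nu b}e^{-bc_{e,T}}(\nu/p_e)G_T$.

Hence

$$
\langle e^{\nu\delta}f\rangle_{\Gamma_e}=e^{\nu b}\sum_T\Big(1+\nu\,\frac{e^{-bc_{e,T}}-1}{p_e}\Big)G_T .
$$

The coefficient of $\nu^k$ is $O(b^k)$. For $k=2$ it is $b^2\sum_T(\frac12-c_{e,T}/p_e)G_T+O(b^3)$.

Since $w_e\partial_{w_e}f=p_e\partial_{p_e}f$, it remains to apply $p_e\partial_{p_e}$ and sum over $e$. Put $\theta=\sum_ep_e\partial_{p_e}$. For $e\notin T$, the variable $p_e$ enters $G_T$ only through the factor $\phi=p_e/(e^c-1)$, where $c=c_{e,T}$ and $\partial c/\partial p_e=1$. As $p_e/c$ has degree zero,

$$
p_e\partial_{p_e}\Big(\frac c{p_e}\phi\Big)=p_e\frac{d}{dc}\frac c{e^c-1}=\theta\phi .
$$

Thus $\sum_ep_e\partial_{p_e}(c_{e,T}G_T/p_e)=(\theta-p\cdot A_T)G_T$. The required coefficient of $b^2$ is therefore

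$$
\sum_T\big(p\cdot A_T-\tfrac12\theta\big)G_T=(N_A-N_w)\langle f\rangle_\Gamma.\qquad∎
$$

### The graph sum

Orient the edges of each stable graph, and let $w_e$ be the weight on the head half-edge of $e$. Then $-w(h)w(h')=w_e^2-rw_e$, and by Lemma 6 the term $rw_e$ does not affect the constant term. Put

$$
\ell_i(c)=\frac{e^{c^2\psi_i/2}}{1-z_i\psi_i},\qquad\Phi(w,\sigma)=\frac{1-e^{w^2\sigma/2}}{\sigma}.
$$

For $F_g=\sum_{j\ge0}F_g^j$, formula (1) becomes

$$
F_g(a;z)=\sum_\Gamma\frac1{|\operatorname{Aut}\Gamma|}\int_{\overline{\mathcal M}_\Gamma}W(a),\qquad W(a)=\prod_i\ell_i(a_i)\,\Big\langle\prod_e\Phi(w_e,\psi_e+\psi'_e)\Big\rangle_\Gamma .
$$

Here $\psi_e$ and $\psi_e'$ are the classes at the tail and head of $e$. The charge of a vertex is the sum of the $a_i$ on its legs. Polynomiality in $a$ follows from Lemma 6.

Let $N_\ell$ be multiplication by $\frac12\sum a_i^2\psi_i$. Then $N_\ell+N_w$ multiplies the terms coming from $P_g^j$ by $j$. Also

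$$
\sum_i a_i\partial_{a_i}W=(2N_\ell+N_A)W .
$$

We compute $F_g(a,b;z,0)-\sum_iz_iF_g(a+b\mathbf 1_i;z)$ modulo $b^3$. A stable graph with $n+1$ legs is the same as a stable graph $\Gamma$ with $n$ legs together with a place for the new leg. That place is a vertex of $\Gamma$, or a new trivalent genus-zero vertex on a leg or an edge. We may therefore fix $\Gamma$, with its weight $1/|\operatorname{Aut}\Gamma|$, and sum over places.

At an old vertex the new leg carries the factor $1+b^2\psi_{n+1}/2+O(b^4)$. For the term $1$, the string equation gives a sum over the old half-edges and legs $h$ at that vertex, in which $f(\psi_h)$ is replaced by $(f(\psi_h)-f(0))/\psi_h$. We assign each such term to the leg or edge containing $h$. All terms now fall into three groups.

**Vertices.** By the dilaton equation, the terms $b^2\psi_{n+1}/2$ contribute

$$
b^2\big(g-1+\tfrac n2\big)W.\tag{12}
$$

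**Legs.** Leg $i$ has three terms: its string term, the term with a new vertex on it, and $-z_iW(a+b\mathbf 1_i)$. Each is $W(a+b\mathbf 1_i)$ with a modified $i$-th leg factor. These three factors sum to

$$
\begin{aligned}
\frac{\ell_i(a_i)-1}{\psi_i}+\Phi(a_i+b,\psi_i)-z_i\ell_i(a_i+b)&=\frac{\ell_i(a_i)-\ell_i(a_i+b)}{\psi_i}\\
&=\Big(-a_ib-\tfrac{b^2}2+\tfrac{b^2}2a_i^2\psi_i+O(b^3)\Big)\ell_i(a_i+b).
\end{aligned}
$$

Extend $W$ polynomially to all $a\in\mathbb C^n$. Since $\sum a_i=-b$, Taylor's formula gives

$$
-b\sum_ia_iW(a+b\mathbf 1_i)=b^2\Big(1-\sum_ia_i\partial_{a_i}\Big)W+O(b^3).
$$

So the legs contribute

$$
b^2\big(1-\tfrac n2-N_\ell-N_A\big)W.\tag{13}
$$

**Edges.** An edge $e$ has two string terms and the term with a new vertex on it. Forgetting the flow on one half of $e$ identifies weightings of $\Gamma_e$ with weightings of $\Gamma$ that have the charge $b$ at the corresponding end. So all three terms are brackets on $\Gamma_e$.

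Write $w=w_e$, $w'=w+\delta$, $\psi=\psi_e$, $\psi'=\psi_e'$ and $\sigma=\psi+\psi'$. The three factors for $e$ sum to

$$
X=\frac{\Phi(w',\sigma)-\Phi(w',\psi')}{\psi}+\frac{\Phi(w,\sigma)-\Phi(w,\psi)}{\psi'}+\Phi(w,\psi)\Phi(w',\psi').
$$

With $\eta=(w'^2-w^2)/2=w\delta+\delta^2/2$, this simplifies to

$$
\begin{aligned}
X&=\frac{e^{w^2\sigma/2}}{\psi\psi'}\Big(e^{\eta\psi'}-1-\frac{\psi'}\sigma(e^{\eta\sigma}-1)\Big)\\
&=-\tfrac12\eta^2e^{w^2\sigma/2}+O(\eta^3)=\tfrac12\delta^2\,w\,\partial_w\Phi(w,\sigma)+O(\delta^3).
\end{aligned}
$$

By Lemma 7, the edges contribute

$$
b^2(N_A-N_w)W.\tag{14}
$$

The sum of (12), (13) and (14) is $b^2(g-N_\ell-N_w)W$. Hence

$$
F_g(a,b;z,0)-\sum_iz_iF_g(a+b\mathbf 1_i;z)=b^2\sum_k(g-k)F_g^k(a;z)+O(b^3).
$$

The part of degree $3g-2+n-j$ in $z$ is Proposition 4. This completes the proofs of Theorems 1 and 2. ∎

## References

[AHS] A. Alexandrov, F. Hernández Iglesias, S. Shadrin, *Buryak–Okounkov formula for the n-point function and a new proof of the Witten conjecture*, arXiv:1902.03160.

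[BMP] Y. Bae, S. Molcho, A. Pixton, *Fourier transforms and Abel–Jacobi theory*, arXiv:2506.06116.

[BLS1] X. Blot, D. Lewański, S. Shadrin, *On the strong DR/DZ equivalence conjecture*, arXiv:2405.12334.

[BLS2] X. Blot, D. Lewański, S. Shadrin, *Cohomological representations of quantum tau functions*, arXiv:2411.03499.

[BLS3] X. Blot, D. Lewański, S. Shadrin, *Beyond descendants: integrable observables for cohomological field theories*, arXiv:2605.22236.

[BSS] X. Blot, A. Sauvaget, S. Shadrin, *The master relation for polynomiality and equivalences of integrable systems*, arXiv:2406.16632.

[Bu] A. Buryak, *Double ramification cycles and the n-point function for the moduli space of curves*, arXiv:1605.03736.

[BPS] A. Buryak, H. Posthuma, S. Shadrin, *A polynomial bracket for the Dubrovin–Zhang hierarchies*, J. Differential Geom. 92 (2012).

[BR1] A. Buryak, P. Rossi, *Quadratic double ramification integrals and the noncommutative KdV hierarchy*, Bull. Lond. Math. Soc. 53 (2021), 843–854.

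[BR2] A. Buryak, P. Rossi, *A generalisation of Witten's conjecture for the Pixton class and the noncommutative KdV hierarchy*, J. Inst. Math. Jussieu 22 (2023), 2987–3009.

[BR3] A. Buryak, P. Rossi, *Intersection numbers with Pixton's class and the noncommutative KdV hierarchy*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 27 (2026), 1275–1304; arXiv:2308.13258.

[BS] A. Buryak, S. Shadrin, *Tautological relations and integrable systems*, arXiv:2210.07552.

[BSSZ] A. Buryak, S. Shadrin, L. Spitz, D. Zvonkine, *Integrals of ψ-classes over double ramification cycles*, Amer. J. Math. 137 (2015); arXiv:1211.5273.

[Il] P. Iliev, *On the heat kernel and the Korteweg–de Vries hierarchy*, Ann. Inst. Fourier 55 (2005); arXiv:math-ph/0504045.

[JPPZ] F. Janda, R. Pandharipande, A. Pixton, D. Zvonkine, *Double ramification cycles on the moduli spaces of curves*, Publ. Math. IHÉS 125 (2017), 221–266.

[Pi] A. Pixton, *DR cycle polynomiality and related results*, notes, https://public.websites.umich.edu/~pixton/papers/DRpoly.pdf.
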